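# Predictability of Price Ticks and the Smallest Spread of an Efficient Market

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a table of conditional probabilities of price ticks contradicts market efficiency under transaction costs, with no assumption on the dynamics behind the table. If the spread is at most one price step, the profit guaranteed by a table of order $k$ is given by a minimum cut, and a Markov chain of order $k+1$ with the same table allows no more. This range of spreads is sharp. For any spread, the guaranteed profit is the value of a finite linear program. We also give a closed formula for run-length distributions, and show that the fourth-order table of the yen-dollar walk of Ohira et al. belongs to an efficient market exactly when the spread is at least $0.7587\ldots$ steps.

---

In an efficient market, no trading rule has a positive expected profit after costs. The direction of the next price tick, however, is known to be predictable. Ohira et al. [1] found a stable table of conditional probabilities in yen-dollar ticks, fitted a random walk to it, and took it as evidence against the traditional theory. They left open what it implies once costs are paid. Later work refined the description and the tests of randomness [2–4]. Other work relates price statistics to the spread or to optimal trading within a specified model [5–9], or bounds the variance of the pricing error [10]. Here we find the profit that a table guarantees over *all* processes having that table, and the smallest spread at which one of them is efficient. To our knowledge, a sharp answer was previously available only at first order, where it is implicit in [7,8].

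We first describe what is observed. The price is $Z_t=X_1+\dots+X_t$, where the moves lie in a finite set and $|X_t|\ge1$. The past is summarized by a *context* $v_t$ in a finite or countable set $V$, and $v_t$ is a fixed function of $(v_{t-1},X_t)$. We view a pair $e=(v,x)$ as an edge with move $x_e=x$, leading from $e^-=v$ to the next context $e^+$. A *table* is a probability distribution $\mu$ on edges such that

$$\sum_{e^+=v}\mu(e)=\sum_{e^-=v}\mu(e)\equiv\mu(v).$$

It has *order $k$* if the context consists of the last $k$ moves. A *market with table $\mu$* is any process, adapted to a filtration $\mathcal F_t$, in which every $e_t=(v_{t-1},X_t)$ has law $\mu$. It need not be Markov or stationary.

A trader holds an adapted position $\theta_t\in[-1,1]$ and pays $c$ per unit traded, so the spread is $2c$. With $\theta_{-1}=\theta_n=0$, the profit is

$$\Pi_n=\sum_{t=1}^n\theta_{t-1}X_t-c\sum_{t=0}^n|\theta_t-\theta_{t-1}|.$$

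A market is *efficient at cost $c$* if $Z_t+H_t$ is a martingale for some adapted offset with $|H_t|\le c$. We want to compute

$$G(\mu,c)=\inf_{\text{markets}}\ \limsup_{n\to\infty}\frac1n\sup_\theta E\,\Pi_n,\qquad c^*(\mu)=\inf\{c:\text{some market is efficient at cost }c\},$$

where the markets range over those with table $\mu$.

The two are linked by a standard inequality [11]. If $|H_t|\le c$, summation by parts gives

$$\Pi_n\le\sum_{t=1}^n\theta_{t-1}(X_t+H_t-H_{t-1}),\qquad\text{so}\qquad E\,\Pi_n\le\sum_{t=0}^{n-1}E|b_t|, \tag{1}$$

where $b_t=E[X_{t+1}+H_{t+1}-H_t\mid\mathcal F_t]$. Thus no strategy has a positive expected profit in an efficient market.

As an example, take a symmetric first-order table with moves $\pm1$ and one-tick correlation $\rho<0$. The contrarian rule $\theta_t=-X_t$ of [1] earns $|\rho|-c(1-\rho)$ per tick. The first-order Markov chain has the offset $H_t=\rho X_t/(1-\rho)$, which is the one in the uncertainty-zone model [7,8]. Hence $c^*=|\rho|/(1-\rho)$. At higher orders, as we shall see, the fitted Markov chain can give the wrong answer.

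We now turn to general tables. For a set $A$ of contexts, let $d(A)=\sum_{e^-\in A}\mu(e)x_e$, and let $\partial A$ be the set of edges with exactly one end in $A$. With the convention $0/0=0$, put

$$W(\mu,c)=\max_{A\subset V}\big\{d(A)-d(V\setminus A)-2c\,\mu(\partial A)\big\},\qquad \kappa(\mu)=\sup_{A\subset V}\frac{|d(A)|}{\mu(\partial A)}. \tag{2}$$

The expression in braces is the profit per tick of the rule $\theta_A$ that is long in $A$ and short outside it. Maximizing it is a minimum cut problem: each context placed on the side opposite to the sign of $d(v)$ costs $|d(v)|$, and each cut edge costs $c\mu(e)$.

Clearly $G\ge W\ge0$. Also, $W=0$ if and only if $c\ge\kappa$, since either condition forces $d(V)=0$, and then the expression in braces is $2d(A)-2c\mu(\partial A)$. Therefore $c^*\ge\kappa$. Our main result is the converse.

*For every table,*

$$G(\mu,c)=W(\mu,c)\quad\text{if }c\le\tfrac12,\qquad\qquad c^*(\mu)=\kappa(\mu)\quad\text{if }\kappa(\mu)\le\tfrac12. \tag{3}$$

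*Both infima are attained by stationary Markov chains on edges. For a table of order $k$, these are chains of order $k+1$.*

The proof has two steps. The first is a flow–cut duality of the classical kind [12]. For $\theta:V\to[-1,1]$ and an edge function $g$ with $|g|\le c$, let

$$L(\theta,g)=\sum_v\theta(v)d(v)-\sum_e\mu(e)g(e)\,[\theta(e^+)-\theta(e^-)]=\sum_v\theta(v)\,r_g(v), \tag{4}$$

where

$$r_g(v)=\sum_{e^-=v}\mu(e)\,[x_e+g(e)]-\sum_{e^+=v}\mu(e)g(e).$$

Both variables range over convex sets that are compact in the product topology, and $L$ is continuous and affine in each. The minimax theorem [13] therefore gives $\max_\theta\min_gL=\min_g\max_\theta L$. Now

$$\min_gL=\sum_v\theta(v)d(v)-c\sum_e\mu(e)\,|\theta(e^+)-\theta(e^-)|.$$

This is the average of the expression in braces in (2) over the sets $A=\{\theta>\tau\}$, with $\tau$ uniform on $(-1,1)$. So the maximum in (2) is attained, and

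$$W=\min_{|g|\le c}\ \sum_v|r_g(v)|. \tag{5}$$

The second step builds a market in which a minimizer $g$ serves as the offset, $H_t=g(e_t)$. Equation (5) controls only the average drift in each context, whereas (1) involves the drift given the whole past. We close this gap by letting the next move depend on the incoming edge.

Fix $v$ with $\mu(v)>0$, and let $P(v)$ be the tabulated probability of an up move. Suppose first that $0<P(v)<1$. Let $y_+$ and $y_-$ be the $\mu$-averages of $x_e+g(e)$ over the up and the down edges leaving $v$. Because $c\le\frac12$,

$$y_-\le-1+c\le-c\le c\le1-c\le y_+ .$$

Thus, for every edge $e$ entering $v$,

$$P_0(e)=\frac{g(e)-y_-}{y_+-y_-}$$

lies in $[0,1]$. Let $\bar P$ be its $\mu$-average over these edges, and set

$$P(e)=\begin{cases}P_0(e)\,P(v)/\bar P,&\bar P>P(v),\\[2pt] 1-(1-P_0(e))\,(1-P(v))/(1-\bar P),&\bar P\le P(v).\end{cases} \tag{6}$$

These numbers lie in $[0,1]$ and have average $P(v)$. If $P(v)$ is $0$ or $1$, set $P(e)=P(v)$.

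After the edge $e$, the chain moves up with probability $P(e)$ and down otherwise. Given the direction, it picks an edge leaving $v$ with probability proportional to $\mu$. Since $P(e)$ averages to $P(v)$, the law $\mu$ is stationary, and we start the chain from it.

The drift after $e$ is $b(e)=(P(e)-P_0(e))(y_+-y_-)$. By (6), it is either nonnegative for all edges entering $v$ or nonpositive for all of them. The same holds when $P(v)=1$, where $b(e)=y_+-g(e)\ge0$, and likewise when $P(v)=0$. Consequently

$$\sum_{e^+=v}\mu(e)|b(e)|=\Big|\sum_{e^+=v}\mu(e)b(e)\Big|=|r_g(v)|.$$

By (1) and (5), every strategy in this market has $E\,\Pi_n\le nW$, whatever its memory. If $c=\kappa$, then $W=0$, all drifts vanish, and the market is efficient. This proves (3). Moreover, when $c<\frac12$, formula (6) gives $0<P(e)<1$, so the chain is irreducible whenever the support of $\mu$ is strongly connected.

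The result yields a test for a finite record. Let the moves be $\pm1$, let $V$ be finite, and put

$$Q_n=\max_A\sum_{t=1}^n\big[\theta_A(v_{t-1})X_t-c\,|\theta_A(v_t)-\theta_A(v_{t-1})|\big].$$

Suppose the price is efficient at cost $c$. By (1), each of these $2^{|V|}$ sums is at most $2c$ plus a martingale whose increments lie in predictable intervals of length $2(1+c)$. By the Azuma–Hoeffding inequality, such a martingale exceeds $y$ at time $n$ with probability at most $\exp[-y^2/(2n(1+c)^2)]$. Hence, for $0<\beta<1$,

$$\Pr\Big\{Q_n>2c+(1+c)\sqrt{2n\ln(2^{|V|}/\beta)}\Big\}\le\beta .$$

No stationarity is needed. If the observed frequencies tend to $\mu$, then $Q_n/n\to W(\mu,c)$. For $c\le\frac12$, the test therefore eventually rejects every table that no efficient market can produce.

Next we consider runs of moves $\pm1$ in the same direction. In [1], the logarithm of their cumulative distribution was found to bend upward, in a way the fitted walk did not reproduce. Let $S_a$ be the probability that a run has length at least $a$, the same for both directions, with $m=\sum_aS_a<\infty$. The context $(s,a)$ is the sign and the age of the current run. In units of $1/(2m)$, the edge to $(s,a+1)$ has mass $S_{a+1}$, and the edge to $(-s,1)$ has mass $S_a-S_{a+1}$. Define

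$$D_a=\sum_{i>a}S_i-S_a,\qquad D_\infty=0 .$$

*For every such run-length distribution,*

$$\kappa=\max\Big\{\sup_{2\le j\le\infty}\Big|D_j-\frac{D_1}2\Big|,\ \sup_{2\le i<j\le\infty}\frac{|D_i-D_j|}{2S_i}\Big\},\qquad \kappa\le c^*\le3\kappa. \tag{7}$$

*If all continuation probabilities $S_{a+1}/S_a$ are at most $2/3$, then $c^*=\kappa$.*

To derive this, note that in the same units an interval $\{s\}\times[i,j)$ has $d=s(D_i-D_j)$. Also, $\mu(\partial A)$ is twice the mass entering $A$. If $A$ contains neither $(+,1)$ nor $(-,1)$, it is a union of maximal intervals with $i\ge2$, each entered with mass $S_i$. Its ratio is then at most the second supremum, which is the supremum over single intervals. If $A$ contains both contexts, we pass to its complement.

In the remaining case, $A$ contains $(s,1)$ but not $(-s,1)$. It is obtained from a set

$$A_0=\big(\{s\}\times[1,j)\big)\cup\big(\{-s\}\times[l,\infty)\big),\qquad 2\le j,l\le\infty,$$

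by adding separated later intervals on side $s$ and removing separated later intervals on side $-s$. The mass entering $A_0$ is $(1-S_l)+S_l=1$, and $d(A_0)=s(D_1-D_j-D_l)$. Adding an interval $[i,i')$ raises the entering mass by $S_i$. Removing one raises it by $(S_i-S_{i'})+S_{i'}=S_i$. So the ratio of $A$ is at most the larger of the ratio of $A_0$ and the second supremum. Finally, $|D_1-D_j-D_l|/2$ is at most the first supremum, and taking $j=l$ gives each term of that supremum. This proves the formula for $\kappa$.

For the upper bound, take the stationary market with independent run lengths. Put $H_t=X_t\eta_a$ at age $a$, where

$$\eta_a=D_a/S_a-D_1/2 .$$

Substitution gives the martingale condition

$$S_a\eta_a=S_{a+1}(1+\eta_{a+1})-(S_a-S_{a+1})(1+\eta_1), \tag{8}$$

and the terms with $j=\infty$ in (7) give $|\eta_a|\le3\kappa$. Lastly, if $S_{a+1}\le\frac23S_a$ for all $a$, then $|D_a-D_{a+1}|=|2S_{a+1}-S_a|\le S_a-S_{a+1}$. Summing over $a$ shows that both suprema are at most $\frac12$, so (3) applies.

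An upward bend is therefore compatible with efficiency at some finite spread exactly when the mean remaining run length $\sum_{i>a}S_i/S_a$ stays bounded. A power-law tail guarantees a profit at every cost.

We can now solve the yen-dollar model of [1], whose parameters are $p=0.22$, $q=0.67$ and $w=0.15$. We read its conditioning moves as listed from the most recent. A run then continues with probability $\alpha=1-q$ at age 1, with probability $p$ at ages 2 and 3, and with probability $p+w$ thereafter. It follows that

$$m=1+\alpha+\alpha p+\frac{\alpha p^2}{1-p-w}\approx1.42795,$$

$$\eta_1\approx-0.28602,\quad\eta_2\approx-0.41715,\quad\eta_3\approx-0.36477,\quad\eta_{a\ge4}\approx-0.12667 .$$

The fitted chain itself is efficient exactly when $c\ge\max_a|\eta_a|=|\eta_2|$. Indeed, any other bounded offset differs from $X_t\eta_a$ by a bounded martingale. That martingale converges, while $X_t\eta_a$ takes both values $\pm\eta_2$ infinitely often. The tables of the chain require less. Write $\Gamma=\eta_1-\eta_2\approx0.13113$.

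*For every even $k\ge4$, the table of order $k$ of this model has*

$$c^*=|\eta_2|-\varepsilon,\qquad \varepsilon=\Gamma\,\frac{(1+q)\,q^{k-2}}{2(1+q^{k-1})}. \tag{9}$$

We prove this by giving an offset and a matching trading rule. Put $c=|\eta_2|-\varepsilon$, and note that $c<\frac12$ and $\varepsilon\le\Gamma/2$. Mark two consecutive moves by C if they agree and by R if they differ. An edge is then described by its last move $x_e$ and a word of $k$ letters, read in time order. If the word ends in exactly $j$ letters R, set $g(e)=x_e(\eta_a+\delta_j)$. Here $a$ is the age at $e^+$, capped at 4, and

$$\delta_0=\varepsilon,\qquad\delta_j=\varepsilon\,\frac{\alpha-2(-q)^{1-j}}{1+q}\quad(1\le j<k),\qquad\delta_k=\frac{\alpha\Gamma}{2q}.$$

By (8), the conditions $r_g(v)=0$ reduce to

$$\delta_1=-\delta_0,\qquad\delta_j=\alpha\delta_0-q\delta_{j+1}\quad(1\le j\le k-2),\qquad\alpha\delta_{k-1}+q\delta_k=\alpha\delta_0-q\delta_k .$$

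These come, respectively, from the contexts ending in C, those ending in $\mathrm{CR}^j$, and the alternating contexts. In the last case the incoming words $\mathrm{CR}^{k-1}$ and $\mathrm R^k$ have relative weights $\alpha$ and $q$. All the conditions hold by substitution, since for even $k$ the choice of $\varepsilon$ gives $\delta_{k-1}=\varepsilon-\Gamma$.

Running the middle recursion backward shows $|\delta_j|\le\Gamma-\varepsilon$ for $1\le j<k$, and also $0<\delta_k<\Gamma/2\le\Gamma-\varepsilon$. Thus $|g|\le|\eta_1|+\Gamma-\varepsilon=c$ on words ending in R. On words ending in C, $|g|\le c$ follows from $\eta_2\le\eta_a<-\varepsilon$. So (6) gives an irreducible efficient market at cost $c$ with the required table.

For the converse, bet one unit against the latest pair of equal consecutive moves among the last $k$ moves, and hold nothing if there is no such pair. This position changes only on words ending in RC and on the word $\mathrm{CR}^{k-1}$. Because $k$ is even, every change has the sign of $-x_e$. On all these edges $g(e)=-c\,x_e$. Since $r_g=0$, equation (4) gives

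$$\sum_v\theta(v)d(v)=c\sum_e\mu(e)\,|\theta(e^+)-\theta(e^-)|>0 .$$

The rule is therefore profitable at every smaller cost, in every market with this table. This proves (9). Table 1 collects the values.

| What is prescribed | Smallest efficient spread $2c^*$ | Value |
|---|---|---|
| Table of order 1 | $-2\eta_1$ | 0.572 |
| Run-length distribution | $-\eta_1-\eta_2$, by (7) | 0.703 |
| Table of order 4 | twice (9) | 0.759 |
| Table of order 6 | twice (9) | 0.795 |
| Entire law of the fitted chain | $-2\eta_2$ | 0.834 |

*Table 1. Smallest spread, in steps of the walk, at which an efficient market reproduces the stated statistics of the model of [1]. The values are the exact expressions rounded to three decimals.*

The gap between a table and its fitted chain can be arbitrarily large. Consider the symmetric binary element with delay [14], in which $X_{t+1}=x$ has probability $(1+\rho xX_{t+1-k})/2$, with $0<\rho\le\frac13$. Its offset is $\frac{\rho}{1-\rho}(X_t+\dots+X_{t+1-k})$, so the chain needs $c\ge k\rho/(1-\rho)$. Its table of order $k$ is $\mu(x_0,\dots,x_k)=2^{-k-1}(1+\rho x_0x_k)$, with $x_0$ the oldest move. For $g=-\rho x_0/(1+\rho x_0x_k)$ we have $\mu g=-2^{-k-1}\rho x_0$. This sums to zero over the edges entering a context and to $-d(v)$ over those leaving it, so $r_g=0$. Hence $c^*\le\rho/(1-\rho)$, and the fitted chain overstates the necessary spread by a factor of at least $k$.

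It remains to treat spreads larger than one step. Here strategies with longer memory matter, and *the identity $G=W$ fails for every $c\in(\frac12,1)$.* Let runs have length 2 with probability $\lambda\in(\frac23,1)$ and length 1 otherwise. This is a table of order 2. By (7), $\kappa=(3\lambda-1)/2$, which ranges over $(\frac12,1)$. Take $c=\kappa$, so that $W=0$.

Now bet against the latest run of length 2, however long ago it occurred. Suppose $j$ runs of length 1 separate it from the next run of length 2. The gain over this stretch is $2-2c$ if $j$ is even and $-1$ if $j$ is odd. In both cases it is at least $(2-2c)-(3-2c)j$. The profit per run is therefore at least

$$\lambda(2-2c)-(1-\lambda)(3-2c)=2(3\lambda-2)(1-\lambda)>0 .$$

Thus $G>W$. The bound stays positive at slightly larger costs, so $c^*>\kappa$ as well.

An exact answer still exists. Let $V$ be finite, let the moves be integers, and let $c>0$. Define

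$$\Lambda=(\mathbb Z+c)\cup(\mathbb Z-c),\qquad K=\Lambda\cap[-c,c].$$

The set $K$ has at most $4c+2$ points. Consider weights $\pi(e,h,h')\ge0$, with $h,h'\in K$, such that for all $e$, $v$ and $h$,

$$\sum_{h,h'}\pi(e,h,h')=\mu(e),\qquad\sum_{e^+=v}\sum_{h'}\pi(e,h',h)=\sum_{e^-=v}\sum_{h'}\pi(e,h,h').$$

*For every such table and cost,*

$$G(\mu,c)=\min_\pi\sum_{v,h}\Big|\sum_{e^-=v}\sum_{h'}\pi(e,h,h')\,(x_e+h'-h)\Big|. \tag{10}$$

*Some market with table $\mu$ is efficient at cost $c$ if and only if this minimum is zero. A rule with one no-trade interval for each context earns at least $nG-o(n)$ on every individual price path whose edge frequencies tend to $\mu$.*

Call the minimum $G_0$. The constraints are feasible, since we may put all the weight on $h=h'=c$. A minimizing $\pi$ defines a stationary Markov chain of contexts, moves and offsets $H_t\in K$, with table $\mu$ and $E|b_t|=G_0$. This chain need not be irreducible. By (1), $G\le G_0$, and the chain is efficient if $G_0=0$.

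For the reverse inequality, linear programming duality gives numbers $\varphi(e)$, $u(v,h)$ and $\sigma(v,h)\in[-1,1]$ such that $\sum_e\mu(e)\varphi(e)=G_0$ and

$$\varphi(e)+u(e^+,h')\le u(e^-,h)+\sigma(e^-,h)\,(x_e+h'-h)\qquad\text{for all }e,h,h' .$$

We turn these into a strategy by using concave functions, as in superhedging with costs [15,16]. For $y\in\Lambda$, put

$$U_v(y)=\min_{h\in K}\,[u(v,h)+\sigma(v,h)(y-h)],$$

and interpolate linearly between points of $\Lambda$. Each $U_v$ is concave with slopes in $[-1,1]$, and $U_v(h)\le u(v,h)$ on $K$. It follows that

$$U_{e^-}(x_e+y)\ge\varphi(e)+U_{e^+}(y) \tag{11}$$

for $y\in K$. Since $\Lambda+x_e=\Lambda$, both sides are affine between consecutive points of $K$. So (11) holds on all of $[-c,c]$.

In context $v$, the rule moves the position to the nearest point of the interval $[U_v'(c-),\,U_v'(-c+)]$. Let

$$B=\max_{v,\,|y|\le c}|U_v(y)|,\qquad \Phi_t=\sum_{i=1}^t\varphi(e_i)-B .$$

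Let $\ell(y)$ be the value of the portfolio at price $Z_t+y$. It is an affine function whose slope is the position. We claim that

$$\ell(y)\ge\Phi_t+U_{v_t}(y) \tag{12}$$

holds for $|y|\le c$ before the trade at time $t$, and for all real $y$ after it. Before the first trade $\ell=0$, so (12) holds by the choice of $B$.

Assume (12) before a trade, and write $U=U_{v_t}$. If the position lies in the interval, the concave function $U-\ell$ attains its global maximum in $[-c,c]$, so (12) extends to all $y$. If the position lies below the interval, we buy at $Z_t+c$, which leaves $\ell(c)$ unchanged. By concavity, the new value satisfies

$$\ell(c)+U'(c-)(y-c)\ \ge\ \Phi_t+U(c)+U'(c-)(y-c)\ \ge\ \Phi_t+U(y).$$

Selling at $Z_t-c$ is symmetric. After the next move, (11) gives (12) on $[-c,c]$ at time $t+1$, which completes the induction. Closing the position at time $n$ yields

$$\Pi_n=\min\{\ell(c),\ell(-c)\}\ge\sum_{t=1}^n\varphi(e_t)-2B$$

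on every path. This proves the pathwise statement and $G\ge G_0$. If $G_0>0$, it also excludes an efficient market, by (1).

We have shown how to read from a conditional probability table both the profit it guarantees and the spread below which it refutes efficiency. For the walk of [1], the fourth-order table raises this spread by about a third over the value implied by the one-tick correlation. At or above the threshold, an efficient chain with one more tick of memory reproduces the table exactly. These figures concern the unit-step walk with its published parameters, and we have not reanalyzed the exchange data. A threshold in yen would need a table that also records the sizes of the moves, to which (3) and (10) apply. We have assumed a constant spread and the ability to trade at every tick. Related questions have been studied for arbitrage in a given binary tree [17], for option quotes under bounded spreads [18], and for frictionless robust growth with a known invariant density [19]. Tables for several currencies, and a closed form for the run-length threshold when $\kappa>\frac12$, remain open.

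---

[1] T. Ohira, N. Sazuka, K. Marumo, T. Shimizu, M. Takayasu and H. Takayasu, Physica A **308**, 368 (2002).

[2] N. Sazuka et al., Physica A **324**, 366 (2003).

[3] Y. Hashimoto, T. Ito, T. Ohnishi, M. Takayasu, H. Takayasu and T. Watanabe, NBER Working Paper 14160 (2008).

[4] A. Shternshis and S. Marmi, Commun. Nonlinear Sci. Numer. Simul. **141**, 108469 (2025).

[5] R. Roll, J. Finance **39**, 1127 (1984).

[6] X. Chen, O. Linton and Y. Yi, J. Econometrics **200**, 312 (2017).

[7] C. Y. Robert and M. Rosenbaum, J. Financial Econometrics **9**, 344 (2011).

[8] K. Dayri and M. Rosenbaum, Market Microstructure and Liquidity **1**, 1550003 (2015).

[9] J. de Lataillade, C. Deremble, M. Potters and J.-P. Bouchaud, arXiv:1203.5957.

[10] J. Hasbrouck, Rev. Financial Studies **6**, 191 (1993).

[11] E. Jouini and H. Kallal, J. Economic Theory **66**, 178 (1995).

[12] D. Gale, Pacific J. Math. **7**, 1073 (1957).

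[13] M. Sion, Pacific J. Math. **8**, 171 (1958).

[14] T. Ohira and Y. Sato, Phys. Rev. Lett. **82**, 2811 (1999).

[15] B. Bensaid, J.-P. Lesne, H. Pagès and J. Scheinkman, Math. Finance **2**, 63 (1992).

[16] A. Roux, K. Tokarz and T. Zastawniak, Acta Appl. Math. **103**, 201 (2008).

[17] F. Cordero, I. Klein and L. Ostafe, arXiv:1209.5254.

[18] S. Gerhold and I. C. Gülüm, arXiv:1608.05585.

[19] C. Kardaras and S. Robertson, arXiv:1801.06425.
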